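\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\Vr}{\mathbf{Vr}}
\newcommand{\CoVr}{\mathbf{CoVr}}
\newcommand{\Inf}{\mathbf{Inf}}
\newcommand{\Infmax}{\mathbf{Inf}_{\max}}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{Influential variables of real-valued decision trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if a decision tree of depth $k$ computes a real-valued function $f$ on a product probability space, then
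\[
\Var[f]\le\sum_i\sqrt{\delta_i}\,\Inf_i(f)
\qquad\text{and}\qquad
\Var[f]\le 4k^{1/3}\sum_i\delta_i\,\Inf_i(f).
\]
Here $\delta_i$ is the probability that coordinate $i$ is queried and $\Inf_i$ is the usual $L^2$ influence. Consequently some coordinate has influence at least $\Var[f]/(4k^{4/3})$. O'Donnell, Saks, Schramm and Servedio proved the second inequality with factor $k$, giving influence $\Var[f]/k^2$, and asked whether a constant factor suffices. We answer this in the negative: a factor $k^c$ is necessary, for an absolute constant $c>0$. The first inequality is the case $p=2$ of a family whose case $p=1$ is their theorem for metric spaces. As an application we construct boolean functions of revealment $\delta$ with constant Fourier weight on levels $1$ to $\delta^{-\theta}$, for a fixed $\theta<1$. This rules out a strengthening of the revealment theorem suggested by Schramm and Steif.
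\end{abstract}

\section{Introduction}

\subsection{Motivation.}

The Efron--Stein inequality~\cite{ES} bounds the variance of a function of independent variables by the sum of the influences of those variables. O'Donnell, Saks, Schramm and Servedio~\cite{OSSS} discovered that for a boolean function, each influence may be multiplied by the probability that a decision tree for the function looks at the variable. This is the \emph{OSSS inequality}. They proved it for functions into any metric space, with variance and influence measured by first powers of the distance.

For real-valued functions, the variance and the influences in the Efron--Stein inequality are measured by \emph{squared} distances. Squared distances violate the triangle inequality, and the argument of~\cite{OSSS} then loses a factor equal to the depth $k$ of the tree. A three-variable example in~\cite{OSSS} shows that a factor of at least $24/23$ is needed. Section~4 of that paper asks whether the factor $k$ can be reduced, and in particular whether it can be made constant.

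We answer both questions. The factor can be reduced to $4k^{1/3}$, and it cannot be made smaller than a power of $k$. The depth disappears altogether if the query probabilities are replaced by their square roots.

\subsection{The main theorem for real-valued functions.}\label{sec:main-real}

Let $\Omega$ be a product of $n$ finite probability spaces and let $f:\Omega\to\R$. For a random $x\in\Omega$, let $x^{(i)}$ be $x$ with its $i$th coordinate resampled. Put
\[
\Inf_i(f)=\tfrac12\,\E\bigl[(f(x)-f(x^{(i)}))^2\bigr],\qquad
\Inf(f)=\sum_i\Inf_i(f),\qquad \Infmax(f)=\max_i\Inf_i(f).
\]
The cube $\bits^n$ always carries the uniform measure. There $\Inf_i(f)=\E[(D_if)^2]$, where $D_if(x)=\frac12(f(x)-f(x^{\oplus i}))$ and $x^{\oplus i}$ is $x$ with bit $i$ flipped.

A deterministic decision tree (DDT) queries distinct coordinates adaptively and then outputs a value. A randomized decision tree (RDT) for $f$ is a distribution over DDTs that each compute $f$; its depth is the largest depth in its support. For either kind of tree $T$, let $\delta_i(T)$ be the probability that $T$ queries coordinate $i$ on a random input, and let $\Delta(T)=\sum_i\delta_i(T)$ be the expected number of queries.

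\begin{theorem}\label{thm:main}
Let $T$ be a DDT or RDT of depth at most $k$ computing $f:\Omega\to\R$. Then
\begin{align}
\Var[f]&\le\sum_{i=1}^n\sqrt{\delta_i(T)}\;\Inf_i(f),\label{eq:sqrt}\\
\Var[f]&\le 4k^{1/3}\sum_{i=1}^n\delta_i(T)\,\Inf_i(f).\label{eq:third}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:max}
If $f$ is nonconstant, then
\[
\Infmax(f)\ge\frac{\Var[f]}{4k^{1/3}\Delta(T)}\ge\frac{\Var[f]}{4k^{4/3}}.
\]
\end{corollary}
\begin{proof}
The sum in~\eqref{eq:third} is at most $\Delta(T)\,\Infmax(f)$, and $\Delta(T)\le k$.
\end{proof}

In both statements a polynomial loss relative to the boolean case is unavoidable.

\begin{theorem}\label{thm:lower}
There are absolute constants $c\in(0,1)$ and $C$ with the following properties.
\begin{enumerate}
\item[(a)] For every sufficiently large $N$ there are a function $G:\bits^N\to[-C,C]$ with $\E[G]=0$ and $\Var[G]=1$, and a DDT $T$ computing it, such that
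\[
\sum_{i=1}^N\delta_i(T)\,\Inf_i(G)\le N^{-c}.
\]
\item[(b)] For infinitely many $k$ there is a nonconstant real function $f$ on a cube, computed by a DDT of depth at most $k$, with $\Infmax(f)\le\Var[f]/k^{1+c/9}$.
\end{enumerate}
\end{theorem}

A few remarks are in order.
\begin{itemize}
\item The tree in part (a) has depth at most $N$. Hence the optimal factor in~\eqref{eq:third} lies between $k^c$ and $4k^{1/3}$ for large $k$. We do not determine the exponent, and our $c$ is very small.
\item Summing over an orthonormal basis extends Theorem~\ref{thm:main} to Hilbert-valued functions.
\item Inequality~\eqref{eq:sqrt} and the OSSS inequality are both cases of Theorem~\ref{thm:general}. That theorem also covers two functions and nonpositively curved targets.
\item For $p$th-power influences with $1\le p\le2$, we replace the factor $k^{p-1}$ of~\cite{OSSS} by $O(k^{(p-1)/(p+1)})$; see Theorem~\ref{thm:depth}.
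\end{itemize}

\subsubsection{Comparison with previous work.}

The direct predecessor of~\eqref{eq:third} and Corollary~\ref{cor:max} is~\cite[Corollary 3.4]{OSSS}, where the powers of the depth are $k$ and $k^2$. We know of no improvement of either power since then. Already~\eqref{eq:sqrt} implies those bounds: by Cauchy--Schwarz it gives $\Var[f]^2\le\Inf(f)\sum_i\delta_i\Inf_i(f)$, and $\Inf(f)\le k\Var[f]$ because $f$ is a sum of functions of at most $k$ coordinates each.

The closest relative of~\eqref{eq:sqrt} comes from the theorem of Schramm and Steif~\cite{SS}, recalled in Section~\ref{sec:history}. Summing their bound over low levels gives $\Var[f]\le O(\sqrt\delta)\,\Inf(f)$ with $\delta=\max_i\delta_i$. Last, Peccati and Yogeshwaran~\cite{LPY} proved Poisson versions of the OSSS and Schramm--Steif inequalities, and as we recall they also record this consequence. It adds nothing to Efron--Stein for a deterministic tree, where $\delta=1$. Inequality~\eqref{eq:sqrt} charges each coordinate its own query probability and has constant $1$. The coordinatewise form is what makes~\eqref{eq:third} possible.

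Much of the later work on the OSSS inequality widens the class of input measures, for example to monotonic measures~\cite{DRT} and real-valued spin models~\cite{PV}. In another direction, Turturean~\cite{Tur} recently proved the Aaronson--Ambainis conjecture, with the bound $\Infmax(f)\ge\Omega(\Var[f]^{5/2}/d^6)$ for $[0,1]$-valued polynomials of degree $d$; see also~\cite{BDST}. That theorem concerns a much larger class of bounded functions, and for decision trees it is weaker than the bound of~\cite{OSSS}.

Our upper bounds start from the hybrid argument of~\cite{OSSS}. We keep it as an exact identity, in the spirit of Lee's inductive proof~\cite{Lee}. We then use quadruple inequalities of the kind studied by Sch\"otz~\cite{Sch}, and a level-set decomposition based on Hoeffding's covariance formula. The lower bound uses two standard tools, exponential tilting and amplification by recursive composition.

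\section{Revealment and low-degree Fourier weight}\label{sec:app}

Here we apply Theorem~\ref{thm:lower}(a) to a question about boolean functions. Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in Section~\ref{sec:general}.

\subsection{History.}\label{sec:history}

The \emph{revealment} of an RDT $T$ is $\delta=\max_i\delta_i(T)$. Schramm and Steif~\cite[Theorem 1.8]{SS} proved that if $T$ computes $f:\bits^n\to\R$, then
\[
\sum_{|S|=\ell}\hat f(S)^2\le\delta\,\ell\,\|f\|_2^2\qquad(\ell\ge1).
\]
They used this to prove quantitative noise sensitivity for critical percolation. It shows that there is little weight on nonzero levels far below $\delta^{-1/2}$. After stating the theorem they speculated that the same bound might hold for all levels up to $\ell$ together:
\begin{equation}\label{eq:SS}
\sum_{1\le|S|\le\ell}\hat f(S)^2\le O(1)\,\delta\,\ell\,\|f\|_2^2\ ?
\end{equation}
This would move the threshold to $\delta^{-1}$. For boolean $f$, that would agree with the bound $\Inf(f)\ge\Var[f]/\delta$ given by the OSSS inequality. We are not aware of an earlier proof or counterexample.

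\subsection{A counterexample.}

\begin{theorem}\label{thm:SS}
There are constants $\theta<1$ and $c'>0$ such that, for arbitrarily small $\delta$, some boolean function $u$ has an RDT of revealment at most $\delta$ and satisfies
\[
\sum_{1\le|S|\le\delta^{-\theta}}\hat u(S)^2\ge c'.
\]
In particular~\eqref{eq:SS} is false.
\end{theorem}

To equalize query probabilities we use a balanced variant of the Tribes function of Ben-Or and Linial~\cite{BL}. For $L\ge2$, the input of $\tau_L$ consists of $L2^L$ rows of $L$ bits, and one spare bit. The output is the common value of the first constant row, or the spare bit if no row is constant.

\begin{lemma}\label{lem:rows}
The function $\tau_L$ has mean zero, $\Infmax(\tau_L)\le2^{2-L}$ and $\Inf(\tau_L)\le2L+1$. It has an RDT of revealment at most $3/L$, and a DDT making at most $2^{L+1}$ queries on average.
\end{lemma}
\begin{proof}
The function is odd. A bit in row $j$ can be pivotal only if all earlier rows are nonconstant and the other bits of its row agree. This has probability $(1-2^{1-L})^{j-1}2^{2-L}$, whose sum over $j$ is at most $2$. The spare bit matters with probability $(1-2^{1-L})^{L2^L}\le2^{-L}$. This proves the influence bounds.

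Scan the rows in order, leaving a row as soon as two of its bits disagree. A row that is reached costs at most $3$ queries on average, and at most $2^{L-1}$ rows are reached on average. So the expected cost is at most $3\cdot2^{L-1}+1\le 2^{L+1}$. If each row is read in a uniformly random order, each of its bits is read with probability at most $3/L$.
\end{proof}

Suppose that each input bit $b$ of a function $G$ is replaced by a mean-zero boolean function $\tau^b$, on disjoint sets of new bits. The resulting function $f$ has the same distribution as $G$. Composing a tree $T$ for $G$ with trees $T^b$ for the $\tau^b$ gives a tree for $f$. By independence, for bit $l$ of $\tau^b$,
\begin{equation}\label{eq:compose}
\Inf_{(b,l)}(f)=\Inf_b(G)\,\Inf_l(\tau^b),\qquad
\delta_{(b,l)}=\delta_b(T)\,\delta_l(T^b).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:SS}]
Take $G$ and $T$ from Theorem~\ref{thm:lower}(a), and put $\delta=N^{-2}$. Replace bit $b$ by $\tau_{L_b}$ with $L_b=\lceil3N^2\delta_b(T)\rceil+2$. By Lemma~\ref{lem:rows} and~\eqref{eq:compose}, the resulting $f$ has an RDT of revealment at most $\delta$. Since $\Inf_b(G)\le\Var[G]=1$,
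\begin{equation}\label{eq:smallinf}
\Inf(f)\le\sum_b\bigl(6N^2\delta_b(T)+7\bigr)\Inf_b(G)\le6N^{2-c}+7N\le13N^{2-c}.
\end{equation}
Let $\theta=1-c/4$ and $\ell=\delta^{-\theta}=N^{2-c/2}$. The part of $f$ above level $\ell$ has squared norm at most $\Inf(f)/\ell$, which is at most $1/(4C^2)$ for large $N$.

Let $u=1$ where $f\ge0$ and $u=-1$ elsewhere. The same RDT computes $u$ once its leaves are relabelled. As $|f|\le C$, $\E[f]=0$ and $\E[f^2]=1$, we get
\[
\frac1C\le\E|f|=\E[uf]\le\Bigl(\sum_{1\le|S|\le\ell}\hat u(S)^2\Bigr)^{1/2}+\frac1{2C}.
\]
So we may take $c'=1/(4C^2)$. For this $\ell$ the right side of~\eqref{eq:SS} is $O(\delta^{1-\theta})$, which tends to $0$.
\end{proof}

\subsection{Discussion.}

The OSSS inequality forces the \emph{mean} Fourier level of a balanced boolean function to be at least $1/\delta$. Theorem~\ref{thm:SS} shows that a constant fraction of the weight can nevertheless lie polynomially lower. For the real-valued $f$ in the proof, even the mean level is at most $\delta^{-\theta}$, by~\eqref{eq:smallinf}. Thus $\Var[f]\le O(1)\sum_i\delta_i^{\alpha}\Inf_i(f)$ is true for $\alpha=1/2$ and false for every $\alpha>\theta$.

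\section{The main inequality}\label{sec:general}

\subsection{General definitions.}

Let $\rho$ be a real function on $Z\times Z$, let $f,g:\Omega\to Z$, and let $x,y$ be independent random inputs. Following~\cite{OSSS}, put
\begin{gather*}
\Inf_i^\rho(f)=\E\,\rho(f(x),f(x^{(i)})),\qquad \Vr^\rho[f]=\E\,\rho(f(x),f(y)),\\
\CoVr^\rho[f,g]=\E\,\rho(f(x),g(y))-\E\,\rho(f(x),g(x)).
\end{gather*}
We call $\rho$ a \emph{semimetric} if it is symmetric, nonnegative and zero on the diagonal. In that case $\CoVr^\rho[f,f]=\Vr^\rho[f]$. For $\rho_2(a,b)=\frac12(a-b)^2$ on $\R$, the three quantities are $\Inf_i(f)$, $\Var[f]$ and $\Cov[f,g]$.

The role of the triangle inequality will be played by the mixed difference
\[
\square_\rho(a,a';b,b')=\tfrac12\bigl[\rho(a,b')+\rho(a',b)-\rho(a,b)-\rho(a',b')\bigr].
\]
For $p\ge1$, say that a semimetric has the \emph{$(p,K)$ quadruple property} if, for all $a,a',b,b'$,
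\[
|\square_\rho(a,a';b,b')|\le K\,\rho(a,a')^{1-1/p}\,\rho(b,b')^{1/p}.
\]
Here $0^0=1$. There are two basic examples.
\begin{itemize}
\item A metric $d$ satisfies $|\square_d|\le\min\{d(a,a'),d(b,b')\}$ by the triangle inequality. So it has the $(1,1)$ property.
\item We have $\square_{\rho_2}=\frac12(a-a')(b-b')$. So $\rho_2$ has the $(2,1)$ property.
\end{itemize}

For a DDT $T$, let $Q(x)$ be the set of coordinates queried on $x$. For a node $v$, let $P_v$ be the set of coordinates queried strictly above $v$. Let $\one_v$ indicate that $x$ reaches $v$; it depends only on the coordinates of $x$ in $P_v$. If $v$ is internal, let $i(v)\notin P_v$ be its label. Then
\begin{equation}\label{eq:nodes}
\sum_{v:\,i(v)=i}\one_v=\one_{\{i\in Q(x)\}}.
\end{equation}
Write $x[J]$ for $x$ with the coordinates in $J$ replaced by those of $y$. For internal $v$ with $i=i(v)$, set
\[
a_v=f(x),\qquad a'_v=f(x[\{i\}]),\qquad b_v=g(x[P_v]),\qquad b'_v=g(x[P_v\cup\{i\}]).
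\]
The pair $(b_v,b_v')$ does not involve the coordinates of $x$ in $P_v$. Therefore
\begin{equation}\label{eq:indep}
(b_v,b_v')\text{ is independent of $\one_v$ and has the law of }(g(x),g(x^{(i)})).
\end{equation}

\subsection{Theorem and proof.}

\begin{theorem}\label{thm:general}
Let $\rho$ have the $(p,K)$ quadruple property, let $f,g:\Omega\to Z$, and let $T$ be a DDT or RDT computing $f$. Then
\[
\bigl|\CoVr^\rho[f,g]\bigr|\le K\sum_{i=1}^n\Inf^\rho_i(f)^{1-1/p}\,\bigl(\delta_i(T)\,\Inf^\rho_i(g)\bigr)^{1/p}.
\]
In particular, $\Vr^\rho[f]\le K\sum_i\delta_i(T)^{1/p}\,\Inf_i^\rho(f)$.
\end{theorem}

The proof rests on an identity.

\begin{lemma}\label{lem:identity}
If a DDT computes $f$, then for every $\rho$ and $g$,
\[
\CoVr^\rho[f,g]=\sum_{v\text{ internal}}\E\bigl[\one_v\,\square_\rho(a_v,a'_v;b_v,b'_v)\bigr].
\]
\end{lemma}
\begin{proof}
Condition on the leaf reached by $x$. Then $f(x)$ is fixed, while $x[Q(x)]$ still has the original product law. Hence $\E\,\rho(f(x),g(y))=\E\,\rho(f(x),g(x[Q(x)]))$. Passing from $x$ to $x[Q(x)]$ one queried coordinate at a time gives
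\[
\CoVr^\rho[f,g]=\sum_v\E\bigl[\one_v\bigl(\rho(a_v,b'_v)-\rho(a_v,b_v)\bigr)\bigr].
\]
In the term for $v$, exchange $x_{i(v)}$ and $y_{i(v)}$. This preserves the law of $(x,y)$ and fixes $\one_v$. It swaps $a_v$ with $a'_v$, and $b_v$ with $b'_v$. So the term also equals $\E[\one_v(\rho(a'_v,b_v)-\rho(a'_v,b'_v))]$. Average the two expressions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $\delta\mapsto\delta^{1/p}$ is concave, it is enough to treat a DDT. Fix $i$. By~\eqref{eq:nodes} and~\eqref{eq:indep},
\[
\sum_{i(v)=i}\E[\one_v\,\rho(a_v,a'_v)]\le\Inf_i^\rho(f),\qquad
\sum_{i(v)=i}\E[\one_v\,\rho(b_v,b'_v)]=\delta_i(T)\,\Inf_i^\rho(g).
\]
H\"older's inequality, applied to the sum and the expectation together, gives
\begin{equation}\label{eq:holder}
\sum_{i(v)=i}\E\bigl[\one_v\,\rho(a_v,a'_v)^{1-1/p}\rho(b_v,b'_v)^{1/p}\bigr]
\le\Inf_i^\rho(f)^{1-1/p}\bigl(\delta_i(T)\,\Inf_i^\rho(g)\bigr)^{1/p}.
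\end{equation}
Now sum over $i$, and use Lemma~\ref{lem:identity} and the quadruple property.
\end{proof}

\subsection{Special cases and two functions.}

For a metric $d$, Theorem~\ref{thm:general} with $p=K=1$ is Theorems~3.1 and~3.2 of~\cite{OSSS}. Lemma~\ref{lem:identity} with $g=f$ gives more:
\[
\Vr^d[f]\le\sum_v\E\bigl[\one_v\min\{d(a_v,a'_v),\,d(b_v,b'_v)\}\bigr].
\]
The OSSS inequality is what remains when the first entry of the minimum is discarded. For a monotone boolean function on the cube the displayed bound is an equality for every tree, because $a_v-a'_v$ and $b_v-b'_v$ never have opposite signs. By contrast, the OSSS inequality loses a factor of order $\sqrt n$ on majority.

For $\rho_2$ we obtain
\begin{equation}\label{eq:cov}
|\Cov[f,g]|\le\sum_i\sqrt{\delta_i(T)\,\Inf_i(f)\,\Inf_i(g)},
\end{equation}
and the case $g=f$ is~\eqref{eq:sqrt}. The right side has to depend on $f$, since the left side scales with $f$. For the same reason, the semimetric bound~\cite[Theorem 3.3]{OSSS} should be read with $g=f$ when $\rho=\rho_2$.

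Sch\"otz~\cite{Sch} proved that in a complete CAT(0) space, for $1\le p\le2$,
\[
d(a,b')^p+d(a',b)^p-d(a,b)^p-d(a',b')^p\le p\,2^{2-p}\,d(a,a')^{p-1}d(b,b').
\]
So Theorem~\ref{thm:general} applies to $\rho=d^p$ with $K=p2^{1-p}$. In particular~\eqref{eq:sqrt} holds for all such targets, with constant $1$. We do not use this below.

\subsection{The dependence on the depth.}

\begin{theorem}\label{thm:depth}
Let $1\le p\le2$ and $\rho(a,b)=|a-b|^p$. If a DDT or RDT $T$ of depth at most $k$ computes $f:\Omega\to\R$, then
\[
\Vr^\rho[f]\le26\,k^{\frac{p-1}{p+1}}\sum_i\delta_i(T)\,\Inf_i^\rho(f).
\]
For $p=2$ the constant $26$ can be replaced by $4$, which is~\eqref{eq:third}.
\end{theorem}

The idea is to estimate the contribution of each coordinate in two ways. One estimate is~\eqref{eq:holder}, which is good for coordinates that are queried often. The other uses the fact that a coordinate can affect $f$ only when it is queried.

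\begin{proof}
By linearity in the $\delta_i$, we may assume that $T$ is a DDT. We may also assume that $f$ is nonconstant. Put
\[
I_i=\Inf_i^\rho(f),\qquad D=\sum_i\delta_iI_i,\qquad V=\E|f|^p,\qquad m_i=\E\bigl[|f(x)|^p\,\one_{\{i\in Q(x)\}}\bigr].
\]
Then $\sum_im_i\le kV$. Let $F_s=\one_{\{f>s\}}$ and define
\[
J=\iint_{|s|\le|t|}|t|^{p-2}\,\Cov[F_s,F_t]\,ds\,dt.
\]

\emph{An upper bound on $J$.} Take $g=f$ in the definition of $b_v,b'_v$. The tree computes $F_s$, so Lemma~\ref{lem:identity} for $\rho_2$ gives
\[
\Cov[F_s,F_t]=\tfrac12\sum_v\E\bigl[\one_v\,(\one_{\{a_v>s\}}-\one_{\{a'_v>s\}})(\one_{\{b_v>t\}}-\one_{\{b'_v>t\}})\bigr].
\]
The product vanishes unless $s$ lies between $a_v$ and $a'_v$ and $t$ lies between $b_v$ and $b'_v$. Integrating in $s$ first, we find $J\le\sum_iJ_i$, where
\[
J_i=\tfrac12\sum_{i(v)=i}\E\Bigl[\one_v\int_{\min(b_v,b'_v)}^{\max(b_v,b'_v)}|t|^{p-2}\min\{|a_v-a'_v|,\,2|t|\}\,dt\Bigr].
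\]
Using $\min\{A,2|t|\}\le A^{p-1}(2|t|)^{2-p}$ and then~\eqref{eq:holder}, we get
\begin{equation}\label{eq:first}
J_i\le2^{1-p}\sum_{i(v)=i}\E\bigl[\one_v\,|a_v-a'_v|^{p-1}|b_v-b'_v|\bigr]\le2^{1-p}\,\delta_i^{1/p}I_i.
\end{equation}
Using instead $\min\{A,2|t|\}\le2|t|$ and then~\eqref{eq:indep}, we get
\[
J_i\le\delta_i\,\E\bigl[|f(x)-f(x^{(i)})|\,\max\{|f(x)|,|f(x^{(i)})|\}^{p-1}\bigr].
\]
The tree queries $i$ on $x$ exactly when it queries $i$ on $x^{(i)}$. If it does not, then $f(x)=f(x^{(i)})$. We may therefore insert $\one_{\{i\in Q(x)\}}$ in the last expectation, and H\"older's inequality gives
\begin{equation}\label{eq:second}
J_i\le\delta_i\,I_i^{1/p}(2m_i)^{1-1/p}.
\end{equation}
The geometric mean of~\eqref{eq:first} and~\eqref{eq:second} is
\[
J_i\le\lambda_p\,(\delta_iI_i)^{\frac{p+1}{2p}}\,m_i^{\frac{p-1}{2p}},\qquad\lambda_p=2^{-(p-1)^2/(2p)}\le1.
\]
Summing over $i$ with H\"older's inequality yields
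\begin{equation}\label{eq:J}
J\le\lambda_p\,D^{\frac{p+1}{2p}}\,(kV)^{\frac{p-1}{2p}}.
\end{equation}

\emph{Conclusion for $p=2$.} Adding a constant to $f$ does not affect the theorem, so assume $\E[f]=0$. Hoeffding's formula $\Var[f]=\iint\Cov[F_s,F_t]\,ds\,dt$ and symmetry in $s,t$ give $J=V/2$. Then~\eqref{eq:J} reads $V^{3/4}\le2^{3/4}D^{3/4}k^{1/4}$, that is, $V\le2k^{1/3}D$. Since $\Vr^\rho[f]=2V$ and $I_i=2\Inf_i(f)$, this gives the constant $4$ and~\eqref{eq:third}.

\emph{Conclusion for general $p$.} Assume instead that $0$ is a median of $f$. The events $\{f>s\}$ are nested, so all the covariances in $J$ are nonnegative. For $0<s\le t$ the covariance is $\Pr[f>t]\Pr[f\le s]\ge\frac12\Pr[f>t]$. For $t\le s<0$ it is $\Pr[f>s]\Pr[f\le t]\ge\frac12\Pr[f\le t]$. Thus
\[
J\ge\tfrac12\int_0^\infty t^{p-1}\bigl(\Pr[f>t]+\Pr[f\le-t]\bigr)\,dt=\frac V{2p}.
\]
By~\eqref{eq:J}, $V\le4^{4/3}k^{(p-1)/(p+1)}D$. Finally, $\Vr^\rho[f]\le4V$ and $4^{7/3}<26$.
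\end{proof}

\subsection{Tightness of the inequalities.}

Inequality~\eqref{eq:cov} is sharp. Let $f=\prod_{j\le d}(1+x_j)/2$, read in order until a $-1$ appears, and let $g=x_d$. Then $\delta_d=2^{1-d}$, $\Inf_d(f)=2^{-d-1}$, and both sides equal $2^{-d}$. So for two functions, neither the constant nor the power of $\delta_i$ can be improved.

The rest of this section proves Theorem~\ref{thm:lower}. We first find two functions of Gaussian variables whose covariance is large compared with their weighted influences. Next we turn them into a single function that beats the inequality by a constant factor. Finally we compose that function with itself, using averages of independent copies to keep its inputs nearly Gaussian.

Let $\gamma$ be the standard Gaussian measure, in any dimension. Until we return to the cube, expectations are taken under $\gamma$ unless indicated. Call a function \emph{regular} if it is smooth and bounded, with bounded first and second derivatives.

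\subsubsection{Two functions.}

For $u:\R^d\to\R$, let $\En(u)=\sum_{j=1}^d2^{1-j}\,\E[(\partial_ju)^2]$. The weight $2^{1-j}$ is the probability of reading $z_j$ when the coordinates are read in order until one is not positive.

\begin{lemma}\label{lem:two}
For each $d\ge2$ there are regular $\varphi,g:\R^d\to\R$ such that $\varphi$ vanishes unless all coordinates are positive, $0<\Var[\varphi]\le1$, $\E[g]=0$, and
\[
\Cov[\varphi,g]\ge d/10,\qquad\En(\varphi)\le32d,\qquad\En(g)\le200d.
\]
\end{lemma}
\begin{proof}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $0\le\chi'\le2$. Let $\chi_\eps(z)=\chi(z/\eps)$ and $\xi(z)=\chi(z)-\chi(-z)$. Then $\xi$ is odd, $|\xi|\le1$ and $|\xi'|\le2$. The Gaussian density is below $\frac12$, so
\[
\E[\chi_\eps^2]\le\tfrac12,\qquad\E[(\chi_\eps')^2]\le\tfrac2\eps,\qquad
\E[\chi_\eps]\ge\tfrac{1-\eps}2,\qquad\E[\chi_\eps\chi_{\eps'}]\ge\tfrac{1-\eps-\eps'}2.
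\]
With $\eps=1/(4d)$ and $\eps_m=1/(4m^2)$, define
\[
\varphi=2^{d/2}\prod_{j=1}^d\chi_\eps(z_j),\qquad
g_j=2^{d/2}\,\xi(z_j)\prod_{m=1}^{d-j}\chi_{\eps_m}(z_{j+m}),\qquad g=\sum_{j=1}^dg_j.
\]
Then $\E[\varphi^2]\le1$ and $\En(\varphi)\le\sum_j2^{1-j}\cdot4/\eps\le32d$. Also $\E[g_j]=0$ and
\[
\En(g_j)\le2^j\cdot2^{1-j}\Bigl(4+\sum_{m\ge1}2^{-m}\cdot16m^2\Bigr)=200.
\]
If $j<j'$, then $\E[\partial_lg_j\,\partial_lg_{j'}]=0$ for every $l$. Indeed, $g_{j'}$ does not involve $z_j$, which settles $l=j$, and for $l\ne j$ the function $\partial_lg_j$ is odd in $z_j$. Hence $\En(g)=\sum_j\En(g_j)\le200d$.

Finally, $\E[\xi\chi_\eps]\ge\gamma([1,\infty))>0.155$. Therefore
\[
\E[\varphi g_j]\ge2^d\cdot0.155\cdot\Bigl(\frac{1-\eps}2\Bigr)^{j-1}\prod_{m=1}^{d-j}\frac{1-\eps-\eps_m}2
\ge0.31\Bigl(1-\frac14-\frac{\pi^2}{24}\Bigr)>\frac1{10}.\qedhere
\]
\end{proof}

\subsubsection{One function.}

In the next lemma, a query returns the exact value of one real coordinate.

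\begin{lemma}\label{lem:one}
There are an integer $q$, a regular $F:\R^q\to\R$ with $\Var[F]=1$, a deterministic query algorithm computing $F$, closed sets $C_i\subseteq\R^q$, and numbers $w_i>\gamma(C_i)$, such that coordinate $i$ is queried only on inputs in $C_i$ and
\[
\sum_{i=1}^qw_i\,\E[(\partial_iF)^2]\le\tfrac18.
\]
\end{lemma}
\begin{proof}
Take $\varphi,g$ from Lemma~\ref{lem:two}. Let $\kappa=1+2\sqrt{\ln d}$ and $t=\kappa/\Cov[\varphi,g]\le10\kappa/d$. For $B$ blocks $z^1,\dots,z^B\in\R^d$, put
\[
U=\frac1{\sqrt B}\sum_{b=1}^B\bigl(\varphi(z^b)-\E[\varphi]\bigr),\qquad
V=\frac1{\sqrt B}\sum_{b=1}^Bg(z^b),\qquad h=\chi(U)\,e^{tV/2}.
\]
The function $h$ is regular and vanishes where $U\le0$. Extend $\En$ to $(\R^d)^B$ by giving coordinate $j$ of each block the weight $2^{1-j}$. We first show that $\En(h)/\E[h^2]$ can be made small.

Fix $d$ and let $B\to\infty$. Let $\nu$ be the probability measure proportional to $e^{tV}\gamma$. Under $\nu$ the blocks are independent and identically distributed. Their density with respect to $\gamma$ is $1+tg/\sqrt B+O(1/B)$, uniformly, because $g$ is bounded with mean zero. Hence $\E_\nu[U]\to t\,\Cov[\varphi,g]=\kappa$. By the central limit theorem for bounded triangular arrays, the law of $U$ under $\nu$ tends to a normal law with mean $\kappa$ and variance $\Var[\varphi]\le1$. Consequently
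\[
\limsup_{B\to\infty}\nu(U\le1)\le e^{-(\kappa-1)^2/2}=d^{-2}.
\]
The weighted sum of the squared partial derivatives of $U$ is an average of $B$ bounded independent terms, and it converges to $\En(\varphi)$ in $L^1(\nu)$. The same sum for $V$ converges to $\En(g)$. Each partial derivative of $h$ satisfies
\[
(\partial h)^2\le e^{tV}\Bigl(8\cdot\one_{\{U\le1\}}(\partial U)^2+\frac{t^2}2(\partial V)^2\Bigr),
\]
while $h^2\ge e^{tV}\one_{\{U>1\}}$. It follows that
\[
\limsup_{B\to\infty}\frac{\En(h)}{\E[h^2]}
\le\frac{8d^{-2}\cdot32d+100t^2d}{1-d^{-2}}=O\Bigl(\frac{\ln d}d\Bigr).
\]
Also $\gamma(U\ge0)\to\frac12$. We can therefore fix $d$, and then $B$, so that
\[
\En(h)\le\tfrac1{32}\E[h^2],\qquad\gamma(U\ge0)\le\tfrac23.
\]

Now let $F=h_1h_2\cdots h_W$ be a product of copies of $h$ on disjoint sets of coordinates, and let $U_r$ be the copy of $U$ belonging to $h_r$. The algorithm treats $r=1,\dots,W$ in turn. In each block of copy $r$, it reads coordinates in order until one is not positive or the block is exhausted. This determines $\varphi$ on each block, and hence $U_r$. If $U_r\le0$, it stops and outputs $0$. If all $W$ copies have $U_r>0$, it reads all remaining coordinates and evaluates $F$.

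Coordinate $i=(r,b,j)$ is thus queried only on the closed set
\[
C_i=\{U_1,\dots,U_{r-1}\ge0\text{ and }z^{r,b}_l\ge0\text{ for all }l<j\}\ \cup\ \{U_1,\dots,U_W\ge0\}.
\]
We have $\gamma(C_i)\le(2/3)^{r-1}2^{1-j}+(2/3)^W$, so
\[
\sum_i\gamma(C_i)\,\E[(\partial_iF)^2]\le\E[h^2]^{W-1}\Bigl(3\,\En(h)+W(2/3)^W\,\E|\nabla h|^2\Bigr).
\]
Cauchy--Schwarz gives $\E[h]^2\le\frac23\E[h^2]$, so $\Var[F]\ge(1-(2/3)^W)\,\E[h^2]^W$. As $W\to\infty$, the ratio of the last displayed sum to $\Var[F]$ has upper limit at most $3/32<1/8$. Fix a large $W$, rescale $F$ to have variance $1$, and take each $w_i$ slightly above $\gamma(C_i)$.
\end{proof}

\subsubsection{Amplification.}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Take $F$, $C_i$ and $w_i$ from Lemma~\ref{lem:one}, and define
\[
\Psi=\sum_i2w_i\bigl(1+\sup(\partial_iF)^2\bigr),\qquad
\eta=\min\Bigl\{1,\frac1{16\Psi}\Bigr\},\qquad
\psi_i=2w_i\bigl((\partial_iF)^2+\eta\bigr).
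\]
Then $\sum_i\sup\psi_i\le\Psi$ and $\sum_i\E_\gamma[\psi_i]\le\frac14+\eta\Psi\le\frac5{16}$. Call a law $\mu$ on $\R$ \emph{good} if its $q$th power satisfies
\[
\Var_{\mu^q}[F]\ge\tfrac12,\qquad\sum_i\E_{\mu^q}[\psi_i]\le\tfrac38,\qquad\mu^q(C_i)\le w_i\quad\text{for all }i.
\]
The Gaussian law satisfies all of these strictly. The functions $F$ and $\psi_i$ are bounded and continuous, and the sets $C_i$ are closed. By the portmanteau theorem, every law close enough to $\gamma$ in Kolmogorov distance is good.

Put $H=2\sqrt2\,\sup|F|\ge1$. Fix an integer $M\ge2$ so large that the following hold.
\begin{enumerate}
\item[(i)] If $X_1,\dots,X_M$ are independent and identically distributed with mean $0$, variance $1$ and $|X_s|\le H$, then $M^{-1/2}\sum_sX_s$ has a good law. The Berry--Esseen theorem allows this.
\item[(ii)] Each $(\partial_iF)^2$ changes by at most $\eta$ between points at distance at most $2H/\sqrt M$.
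\item[(iii)] $4\Psi/\sqrt M\le\eta$.
\end{enumerate}

\emph{The functions.} We define $G_m$ on a cube of dimension $N_m=M(qM)^m$. Let $G_0$ be $M^{-1/2}$ times the sum of $M$ bits. Given $G_m$, take disjoint blocks $x^{s,i}$ of $N_m$ bits, for $s\le M$ and $i\le q$, and put
\[
Z^s=\bigl(G_m(x^{s,1}),\dots,G_m(x^{s,q})\bigr),\qquad
G_{m+1}=\frac1{\sqrt M}\sum_{s=1}^M\frac{F(Z^s)-\alpha_m}{\sigma_m}.
\]
Here $\alpha_m$ and $\sigma_m^2$ are the mean and variance of $F(Z^s)$. If $G_m$ has a good law, then $\sigma_m^2\ge\frac12$, so the summands are bounded by $H$ and (i) applies. By induction, every $G_m$ has a good law, mean $0$ and variance $1$, and is bounded by $C=H\sqrt M$. Each bit enters only one summand, so flipping it changes $G_m$ by at most $2H/\sqrt M$.

\emph{The trees.} The tree $T_0$ reads all its bits. For each $s$, the tree $T_{m+1}$ runs the algorithm for $F$ on $Z^s$, answering a query to coordinate $i$ by running $T_m$ on $x^{s,i}$. Whether that query is made depends only on the other blocks. Since the law of $G_m$ is good, bit $e$ of block $(s,i)$ satisfies
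\begin{equation}\label{eq:recdelta}
\delta_{(s,i,e)}(T_{m+1})\le w_i\,\delta_e(T_m).
\end{equation}

\emph{The influences.} Define the function
\[
\Gamma_m(x)=\sum_e\delta_e(T_m)\,(D_eG_m(x))^2.
\]
Its mean is the quantity we need to bound. The mean value theorem, (ii) and $\sigma_m^2\ge\frac12$ give
\[
(D_{(s,i,e)}G_{m+1})^2\le\frac2M\bigl((\partial_iF(Z^s))^2+\eta\bigr)\bigl(D_eG_m(x^{s,i})\bigr)^2.
\]
Together with~\eqref{eq:recdelta}, this shows that pointwise
\begin{equation}\label{eq:recgamma}
\Gamma_{m+1}\le\frac1M\sum_{s=1}^MY_s,\qquad Y_s=\sum_{i=1}^q\psi_i(Z^s)\,\Gamma_m(x^{s,i}).
\end{equation}
The $Y_s$ are independent and identically distributed. The two factors in each term of $Y_s$ are correlated, so we carry a concentration estimate through the induction:
\begin{equation}\label{eq:claim}
\bigl\|(2^m\Gamma_m-1)_+\bigr\|_2\le\eta.
\end{equation}
This holds for $m=0$, as $\Gamma_0=1$. Assume it for $m$. Using $2^m\Gamma_m\le1+(2^m\Gamma_m-1)_+$ and goodness, we get
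\[
2^m\,\E[Y_s]\le\tfrac38+\Psi\eta\le\tfrac12,\qquad2^m\|Y_s\|_2\le\Psi(1+\eta)\le2\Psi.
\]
By~\eqref{eq:recgamma},
\[
2^{m+1}\Gamma_{m+1}-1\le\frac{2^{m+1}}M\sum_{s=1}^M\bigl(Y_s-\E[Y_s]\bigr).
\]
The right side has $L^2$ norm at most $4\Psi/\sqrt M\le\eta$. This proves~\eqref{eq:claim} for all $m$. In particular,
\[
\sum_e\delta_e(T_m)\,\Inf_e(G_m)=\E[\Gamma_m]\le2^{1-m}.
\]

Given $N$, choose the largest $m$ with $N_m\le N$, and add unused bits to $G_m$. For any fixed positive $c<\ln2/\ln(qM)$, we have $2^{1-m}\le N^{-c}$ once $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Take $G$ and $T$ from part (a), with $N$ large, and let $\iota=N^{-1-c}$. For each bit $b$, let $L_b$ be the least integer $L\ge2$ with $2^{-L}\Inf_b(G)\le\iota$. Then
\[
2^{L_b}\le4+2\,\Inf_b(G)/\iota\le6N^2.
\]
Replace bit $b$ by $\tau_{L_b}$. The resulting function $f_0$ has at most $N^4$ inputs. By Lemma~\ref{lem:rows} and~\eqref{eq:compose}, it satisfies $\Infmax(f_0)\le4\iota$ and has a DDT of expected cost at most
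\[
\sum_b\delta_b(T)\bigl(8+4\,\Inf_b(G)/\iota\bigr)\le12N.
\]

Let $f_1$ be the sum of $S=N^7$ copies of $f_0$ on disjoint inputs, divided by $\sqrt S$. Then $\Var[f_1]=1$ and $\Infmax(f_1)\le4N^{-8-c}$. Run the $S$ trees in succession, but stop and output $0$ if more than $k=24NS=24N^8$ queries would be needed. This DDT has depth at most $k$; let $f$ be the function it computes.

By Hoeffding's inequality, it stops early with probability at most $\exp(-2(12NS)^2/(SN^8))=e^{-288N}$. So $\|f-f_1\|_2\le C\sqrt S\,e^{-144N}$. Both $\Var[\cdot]^{1/2}$ and $\Inf_i(\cdot)^{1/2}$ are seminorms bounded by the $L^2$ norm. Hence, for large $N$, we have $\Var[f]\ge\frac12$ and
\[
\Infmax(f)\le5N^{-8-c}\le\Var[f]/k^{1+c/9}.\qedhere
\]
\end{proof}

\section{Questions for Future Work}

\begin{itemize}
\item What is the optimal power of $k$ in~\eqref{eq:third}? We have shown that it is positive and at most $1/3$. The corresponding power in Corollary~\ref{cor:max} is greater than $1$ and at most $4/3$.
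\item Does $\Var[f]\le O(1)\sum_i\delta_i^\alpha\,\Inf_i(f)$ hold for some $\alpha>1/2$? The two-function inequality~\eqref{eq:cov} is sharp, so a proof would have to use that the two functions coincide.
\item Our counterexamples are not monotone. Does~\eqref{eq:SS} hold for monotone boolean functions?
\item Inequality~\eqref{eq:sqrt} holds for CAT(0) targets, but the proof of~\eqref{eq:third} uses level sets. Does~\eqref{eq:third} extend to such targets as well?
\end{itemize}

\end{document}
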